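# Exact rates for purely random forests, and a forest that is minimax on the whole cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the optimally tuned risk of the balanced purely random forest of Arlot and Genuer. In every dimension it is polynomially smaller than the best known bound. We also settle two conjectures of theirs, one affirmatively and one negatively, by computing the exact risk exponents. Finally, we remove the boundary effect of Mondrian forests. A graded Mondrian forest attains the minimax integrated risk on the whole cube for smoothness up to two and, after extrapolation, for every smoothness.

## 1. Setting and results

Let $\Omega=[0,1]^d$. We observe $n$ independent copies $(X_i,Y_i)$ of $(X,Y)$, where $E[Y|X]=f(X)$ and $\operatorname{Var}(Y|X)=\sigma^2>0$. Except in Theorem 3, $X$ is uniform on $\Omega$.

Let $\Pi$ be a random finite partition of $\Omega$, independent of the data. Write $A(x)$ for the cell of $x$ and $N(x)$ for the number of $X_i$ in it. Put $w_i(x)=1\{X_i\in A(x)\}/N(x)$, with $0/0=0$ as in [AG]. The tree and the infinite forest are
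$$\hat f_1=\sum_i w_iY_i,\qquad \hat f_\infty=\sum_i W_iY_i,\quad W_i=E_\Pi w_i .$$
The forest $\hat f_M$ averages $M$ independent trees. Its risk $R_M(f)=E(\hat f_M(X)-f(X))^2$ satisfies
$$R_M(f)=(1-1/M)R_\infty(f)+R_1(f)/M\ \ge R_\infty(f).$$
In particular, every rate below for $M=\infty$ also holds for $M\ge n$.

Let $\mathcal H^s$ be the unit Hölder ball: with $m=\lceil s\rceil-1$, the derivatives of order at most $m$ are bounded by 1, and those of order $m$ are $(s-m)$-Hölder with constant 1. The minimax risk over $\mathcal H^s$ has order $n^{-2s/(2s+d)}$ [St]. Constants in $\lesssim$ and $\asymp$ depend only on fixed parameters such as $d,\sigma,s$, and $n$ is large.

A *uniform cut* of a box picks a coordinate uniformly and cuts that side at a uniform position. Arlot and Genuer discuss three models built from uniform cuts.

- **Balanced:** every leaf is cut, for $p$ rounds.
- **Unbalanced** (due to Breiman): $k$ times, a uniformly chosen leaf is cut.
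- **Volume-weighted:** $k$ times, a leaf chosen with probability equal to its volume is cut.

For each model, $R_M^*$ is the infimum over $p$ or $k$ of $\sup_{f\in\mathcal H^2}R_M(f)$. Throughout,
$$a=-\log\Big(1-\frac1{2d}\Big),\qquad b=\log\frac43,\qquad L=\log n .$$

### Previously known results

For the balanced forest, Arlot and Genuer [AG] proved $R^*_\infty\lesssim n^{-2a/(2a+\log2)}$ for $d\le3$, and $R_\infty^*\le n^{-2a+o(1)}$ for $d\ge4$. I know of no better published bound for this forest. Klusowski [Kl] obtained the exponent $2a/(2a+\log 2)$ in all dimensions for midpoint cuts, and showed it is sharp for that model even on linear functions. Pointwise bounds for a single balanced tree appear in [BPS].

Arlot and Genuer conjectured [AG, §6.4 and §8] that the unbalanced forest is worse than the balanced one, and that the volume-weighted forest is minimax for twice differentiable functions in every dimension.

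Mourtada, Gaïffas and Scornet [MGS] proved that Mondrian forests are minimax for $s\le2$ away from the boundary. On the whole cube their bound is minimax only for $s\le3/2$, and equals $n^{-3/(d+3)}$ beyond that. O'Reilly and Tran [OT] extended this theory to oblique cuts.

Cattaneo, Klusowski and Underwood [CKU] reached every $s$ at fixed interior points by extrapolating Mondrian forests, and left boundary correction open. Extrapolated trees [CMDY] are optimal in sample up to a logarithm. Zhang, Ji and Bradic [ZJB] reach the integrated minimax rate for every $s$, using data-dependent cuts and polynomial fits in the leaves.

### New results

Let $\tau>1$ solve $\tau-1-\log\tau=a$, and put $t_n=n^{-2a/\tau}L^{-a/(2\tau-2)}$.

**Theorem 1.** For the balanced model,
$$R_\infty^*\asymp\begin{cases}(nL^{d/2})^{-a/(a+b)},&d\le11,\\ t_n^2,&d\ge12,\end{cases}\qquad\quad R_1^*\asymp\begin{cases}n^{-1/2},&d=1,\\ t_n,&d\ge2.\end{cases}$$

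Write $R_\infty^*=n^{-\rho_d+o(1)}$. By (12) below, $\rho_d\ge a/(a+b)>2a/(2a+\log2)$ for every $d$. As $d\to\infty$, $\rho_d\sim2/d$, twice the exponent of [AG]. The gain arises because averaging reduces the estimation error, as well as the bias, by a polynomial factor. For $d\ge12$ the rate is limited by empty cells, so the convention $0/0=0$ matters there.

**Theorem 2.**

(i) For the unbalanced model, $R_\infty^*=n^{-u_d+o(1)}$, where
$$u_d=\frac3{2d+3}\quad(d\le4),\qquad u_d=\frac4{(1+\sqrt{2d})^2}\quad(d\ge5).$$
Moreover $u_d<\rho_d$, so the first conjecture is true.

(ii) Let $d\ge2$ and $\gamma=2-2\sqrt{1-1/d}$. For the volume-weighted model, $R_\infty^*=n^{-2\gamma/(2\gamma+1)}$ up to logarithmic factors. This remains true when the loss is integrated only over a fixed subcube. Since $\gamma<2/d$, the second conjecture is false for every $d\ge2$.

The following table lists the exponents.

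| $d$ | 1 | 2 | 3 | 5 | 10 | 20 |
|---|---|---|---|---|---|---|
| Balanced, bound of [AG] | .667 | .454 | .345 | .211 | .103 | .051 |
| Midpoint cuts [Kl] | .667 | .454 | .345 | .233 | .129 | .068 |
| **Balanced, exact** | .707 | .500 | .388 | .268 | .151 | .082 |
| **Unbalanced, exact** | .600 | .429 | .333 | .231 | .134 | .075 |
| **Volume-weighted, exact** | – | .540 | .423 | .297 | .170 | .092 |
| Minimax, attained in Theorem 3 | .800 | .667 | .571 | .444 | .286 | .167 |

Now let $\phi(t)=c\int_0^te^{-1/(u(1-u))}du$, normalized so that $\phi(1)=1$, and let $\Phi$ apply $\phi$ to each coordinate. The *graded Mondrian partition* is the image under $\Phi$ of a Mondrian partition of $\Omega$ with lifetime $\lambda$. It is an axis-parallel tree partition, independent of the data. Let $\hat f_M^\lambda$ be its forest.

Put $\nu=\lceil s/2\rceil-1$. Let $c_0,\dots,c_\nu$ solve the Vandermonde system $\sum_ic_i4^{-ir}=1\{r=0\}$, $0\le r\le\nu$.

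**Theorem 3.** Let $s>1$. Suppose the density of $X$ is bounded below by a positive constant and is a multiple of a function in $\mathcal H^{s-1}$. For $\lambda\ge1$, the estimator $\tilde f=\sum_{i=0}^\nu c_i\hat f_M^{2^i\lambda}$ satisfies
$$\sup_{f\in\mathcal H^s}E(\tilde f(X)-f(X))^2\lesssim\lambda^{-2s}+\frac1{M\lambda^2}+\frac{\lambda^d}n .$$
Taking $\lambda=n^{1/(2s+d)}$ and $M\ge\lambda^{2s-2}$ gives the minimax rate on the whole cube. For $s\le2$, $\tilde f$ is the plain forest $\hat f^\lambda_M$.

This solves the boundary problem of [CKU] for the integrated risk. The next result shows that neither the extrapolation nor the grading can be dropped.

**Proposition 4.** For every law of $\Pi$ and every $M$, one of the functions $1,x_1,\dots,x_d$ has $R_M(f)\gtrsim n^{-4/(d+4)}$. For the ordinary Mondrian forest with any lifetime, one of them has $R_M(f)\gtrsim n^{-3/(d+3)}$.

## 2. Bounds for all purely random forests

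Let $P_\Pi f(x)=E[f(X)\mid X\in A(x),\Pi]$ and $Kf=E P_\Pi f$. Put
$$\zeta(x)=P(N(x)=0),\qquad V(x)=E(\hat f_\infty(x)-Kf(x))^2 .$$
Then $R_\infty(f)\le2\|Kf-f\|_2^2+2\int V$.

**Lemma 5.** Let $|f|\le1$. For any law $\mu$ of $X$,
$$E[(\hat f_1(x)-P_\Pi f(x))^2\mid\Pi]\lesssim\min\{1,(n\mu(A(x)))^{-1}\}.\tag1$$
Hence $E(\hat f_1(X)-P_\Pi f(X))^2\lesssim E[\#\Pi]/n$. For uniform $X$, with $A,A'$ independent copies of $A(x)$,
$$V(x)\lesssim\big(E\min\{1,(n|A|)^{-1/2}\}\big)^2,\tag2$$
$$V(x)\lesssim\zeta(x)^2+\frac1nE\frac{|A\cap A'|}{|A||A'|}.\tag3$$

Overlaps of independent cells are used in the same way in [Bi, Kl].

*Proof.* Given $\Pi$ and $N=N(x)$, the mean square in (1) is at most $2(\sigma^2+1)/(N+1)$. For $N\sim\mathrm{Bin}(n,v)$ we have $E(N+1)^{-1}\le((n+1)v)^{-1}$. This proves (1). Minkowski's inequality for the average over $\Pi$ gives (2).

For (3), first note that $|E\hat f_\infty(x)-Kf(x)|\le\zeta(x)$. Deleting observation $i$ changes $\sum_jw_jf(X_j)$ by at most $2w_i$, and so changes $\sum_jW_jf(X_j)$ by at most $2W_i$. Conditioning on the design and applying the Efron–Stein inequality gives
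$$\operatorname{Var}\hat f_\infty(x)\le(\sigma^2+4)E\sum_iW_i^2=(\sigma^2+4)\,n\,E\frac{|A\cap A'|}{(1+N_A)(1+N_{A'})},$$
where $N_A$ counts the points $X_2,\dots,X_n$ in $A$. Conclude by Cauchy–Schwarz and $E[(1+N_A)^{-2}\mid A]\le2/(n|A|)^2$. ∎

For lower bounds, let $R$ be the largest of $R_\infty(1),R_\infty(x_1),\dots,R_\infty(x_d)$. These functions lie in $\mathcal H^2$. Given $X$ and $\Pi$, let $X'$ be uniform on $A(X)$ and independent of the data.

**Lemma 6.** For $|f|\le1$ and any nonzero $g\ge0$ in $L^2(\Omega^2)$,
$$R\ge\|\zeta\|_2^2\ge P(N(X)=0)^2,\tag4$$
$$R_\infty(f)^{1/2}\ge E\|f-P_\Pi f\|_2^2=\tfrac12E(f(X)-f(X'))^2,\tag5$$
$$R\ge\sigma^2\,\frac{\big(E[1\{N(X)>0\}\,g(X,X')]\big)^2}{n\iint g^2}.\tag6$$

*Proof.* For $f=1$ the bias at $x$ is $-\zeta(x)$, which gives (4).

Let $f_A$ be the mean of $f$ on $A$. Then
$$\langle f,E\hat f_\infty\rangle=E\sum_{A\in\Pi}\big(1-(1-|A|)^n\big)|A|f_A^2\le E\|P_\Pi f\|_2^2 .$$
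So $\langle f,f-E\hat f_\infty\rangle\ge E\|f-P_\Pi f\|_2^2$, and Cauchy–Schwarz gives (5).

The expectation in (6) equals $E\sum_iW_i(X)g(X,X_i)$. Its square is at most $E\sum_iW_i(X)^2\cdot n\iint g^2$. The noise alone gives $R\ge\sigma^2E\sum_iW_i(X)^2$. ∎

Combining (4) with (6) for $g=1_\Gamma$ gives, for any measurable $\Gamma\subset\Omega^2$,
$$R\gtrsim\frac{P((X,X')\in\Gamma)^2}{1+n|\Gamma|}.\tag7$$
When the cells are boxes, take $\Gamma=\{(x,y):\prod_j|x_j-y_j|\le v\}$, in the spirit of [LJ]. For $v\le1$ its measure is $O(v\log^{d-1}(e/v))$. Therefore
$$R\gtrsim\frac{P(|A(X)|\le v)^2}{1+nv\log^{d-1}(e/v)}.\tag8$$

We use two facts about the Mondrian partition with lifetime $\lambda$ [MGS, Propositions 1 and 2]. Its expected number of cells is $(1+\lambda)^d$. The cell of a point $t$ has the law of
$$\Omega\cap\Big(t+\lambda^{-1}\prod_j[-E_j,E_j']\Big),\tag9$$
where the $E_j,E_j'$ are independent standard exponentials.

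*Proof of Proposition 4.* Let $\Delta^2=E|X-X'|^2$. By (5), $R\gtrsim\Delta^4$. By Markov's inequality and (7) with $\Gamma=\{|x-y|\le2\Delta\}$, we have $R\gtrsim(1+n\Delta^d)^{-1}$. The larger of these two bounds is $\gtrsim n^{-4/(d+4)}$.

For the Mondrian forest, (9) gives $\Delta\lesssim(1+\lambda)^{-1}$. For $f=x_1$ it gives
$$Kf-f=\frac{e^{-\lambda x_1}-e^{-\lambda(1-x_1)}}{2\lambda},$$
whose squared norm is $\asymp(1+\lambda)^{-3}$. Also $\|Kf-f\|_2\le\|E\hat f_\infty-f\|_2+\|\zeta\|_2\le2\sqrt R$. Hence
$$R\gtrsim(1+\lambda)^{-3}+\big(1+n(1+\lambda)^{-d}\big)^{-1}\gtrsim n^{-3/(d+3)}.\qquad∎$$

## 3. The cell of a point after $p$ uniform cuts

For $x\in(0,1)^d$, write its cell as $\prod_j[x_j-\alpha_j,x_j+\beta_j]$, and put $\ell_j=\alpha_j+\beta_j$.

Take independent variables $J_i$, uniform on $\{1,\dots,d\}$, and $\xi_i$, exponential with rate 2. Put
$$S_j=\sum_{i\le p}\xi_i1\{J_i=j\},\qquad T_p=\sum_jS_j,\qquad\Lambda(\theta)=-\log(1-\theta/2).$$
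For $\theta<2$ we have $Ee^{\theta T_p}=e^{p\Lambda(\theta)}$. Let $P_\theta$ be the law with density $e^{\theta T_p-p\Lambda(\theta)}$. Under $P_\theta$ the $\xi_i$ have rate $2-\theta$ and the $J_i$ are unchanged.

**(A) A random point.** The point $X$ is uniform in its current cell. The fraction retained at a cut therefore has density $2u$ on $(0,1)$, independently of the earlier cells. So for $A(X)$, the vector $(-\log\ell_j)_j$ has the law of $S$. In particular $E\ell_1^2=e^{-ap}$.

**(B) A fixed point.** A cut in direction $j$ selects $\alpha_j$ or $\beta_j$ with probability proportional to its length, and multiplies it by an independent uniform variable $U$. This was observed in [AG]. In either case $\alpha_j\beta_j$ is multiplied by $U$. We may thus write $\alpha_j\beta_j=x_j(1-x_j)e^{-2S_j}$, and the AM–GM inequality gives
$$\ell_j\ge2\sqrt{x_j(1-x_j)}\,e^{-S_j},\qquad|A(x)|\ge q(x)e^{-T_p},\qquad q(x)=\prod_j2\sqrt{x_j(1-x_j)}\le1 .$$
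Note that $\int q^{-2\theta}<\infty$ for $\theta<1$.

**(C) The bias,** as in [AG]. For $f\in\mathcal H^2$ and any random partition into boxes, Taylor's formula gives
$$|Kf(x)-f(x)|\lesssim\sum_j\big(|E(\beta_j-\alpha_j)|+E\ell_j^2\big).\tag{10}$$
By (B), a cut in direction $j$ multiplies $\beta_j-\alpha_j$, $\alpha_j\beta_j$ and $\ell_j^2-6\alpha_j\beta_j$ in conditional mean by $1/2$, $1/2$ and $1/3$ respectively. After $p$ cuts, therefore, $\|Kf-f\|_\infty\lesssim e^{-ap}$.

## 4. Proof of Theorem 1

We have $E(X_1-X_1')^2=E\ell_1^2/6$, where subscripts denote coordinates. A cell of volume at most $1/n$ is empty with probability at least $1/4$. So (4), (5) and (A) give
$$R\gtrsim e^{-2ap}+P(T_p\ge L)^2.\tag{11}$$

Let $\theta_*=2-2/\tau$, so that $\Lambda(\theta_*)=\log\tau$. Then:

- $\theta_*<1$ exactly when $a<1-\log2$, that is, when $d\ge2$.
- $\theta_*<1/2$ exactly when $a<1/3-b=0.04565\ldots$, that is, when $d\ge12$. Indeed $a=0.04652\ldots$ for $d=11$ and $a=0.04255\ldots$ for $d=12$.

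**Lemma 7.** Let $p_*=\lceil(\theta_*L+\frac12\log L)/(\tau-1)\rceil$. For fixed $\kappa>\theta_*$,
$$e^{-ap_*}\asymp P(T_{p_*}\ge L)\asymp E\min\{1,e^{\kappa(T_{p_*}-L)}\}\asymp t_n .$$

*Proof.* Since $\theta_*/(\tau-1)=2/\tau=2-\theta_*$, we have $e^{-ap_*}\asymp t_n$. Under $P_{\theta_*}$, the variable $T_{p_*}$ is Gamma distributed with shape $p_*\asymp L$ and mean $L+O(\log L)$. By Stirling's formula its density is $\lesssim L^{-1/2}$ everywhere and $\gtrsim L^{-1/2}$ on $[L,L+1]$.

The function $e^{-\theta_*u}\min\{1,e^{\kappa u}\}$ is integrable on $\mathbb R$. Undoing the change of measure shows that both middle quantities have order $L^{-1/2}e^{p_*\log\tau-\theta_*L}\asymp e^{-ap_*}$. ∎

### One tree

We claim that
$$\sup_{\mathcal H^2}R_1(f)\asymp e^{-ap}+E\min\{1,e^{T_p-L}\}.$$
The upper bound follows from (1), (A) and the Lipschitz property of $f$. For the lower bound, a tree is constant on cells, so $R_1(x_1)\ge E\ell_1^2/12$. Also
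$$R_1(1)\gtrsim E(1+N(X))^{-1}\ge E(1+n|A(X)|)^{-1}.$$

In the claim, the first term decreases in $p$ and the second increases. It thus suffices to find a depth at which they have the same order. For $d\ge2$, use Lemma 7 with $\kappa=1$.

For $d=1$, take $p=\lceil L/(2\log2)\rceil$. The second term lies between $2^pn^{-1}P_1(T_p\le L)$ and $2^pn^{-1}$. Since $2\log2>1$, the law of large numbers gives $P_1(T_p\le L)\to1$. Both terms are then $\asymp n^{-1/2}$.

### The forest for $d\ge12$

Take $p=p_*$. By (2), (B) and Lemma 7 with $\kappa=1/2$, we have $V(x)\lesssim t_n^2/q(x)$. With (C), this gives $R_\infty^*\lesssim t_n^2$.

For the lower bound, use the first term of (11) when $p\le p_*$ and the second when $p\ge p_*$.

### The forest for $d\le11$

Here $a+b>1/3$. Note that $\Lambda(1/2)=b$ and $\Lambda'(1/2)=2/3$. Put
$$r_n=(nL^{d/2})^{-a/(a+b)},\qquad p_0=\Big\lceil\frac{\log(nL^{d/2})}{2(a+b)}\Big\rceil,\qquad\text{so that}\qquad e^{-2ap_0}\asymp\frac{e^{2bp_0}}{nL^{d/2}}\asymp r_n .$$

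*Upper bound.* Take $p=p_0$. The squared bias is $O(r_n)$ by (C). It remains to bound the two terms of (3).

For $0<\theta<1$, (B) gives
$$\zeta(x)\le E(n|A(x)|)^{-\theta}\le q(x)^{-\theta}e^{p\Lambda(\theta)-\theta L}.$$
We have $L/p\to2(a+b)>\Lambda'(1/2)$. So a fixed $\theta$ slightly above $1/2$ satisfies $\Lambda(\theta)-2\theta(a+b)<-a$. Hence $\int\zeta^2=o(r_n)$.

Let $S',T_p'$ correspond to the independent cell $A'$. By (B),
$$\frac{|A\cap A'|}{|A||A'|}\le\prod_j\frac1{\max(\ell_j,\ell_j')}\le\frac{e^{\sum_j\min(S_j,S_j')}}{q(x)}=\frac{e^{(T_p+T_p')/2}\,e^{-\|S-S'\|_1/2}}{q(x)} .$$
The expectation of the right side is $q(x)^{-1}e^{2bp}E_{1/2}e^{-\|S-S'\|_1/2}$, where both copies follow $P_{1/2}$.

Outside an event of probability exponentially small in $p$, each direction occurs at least $p/(2d)$ times among the $J_i$. Given such directions, the $S_j$ are independent Gamma variables with densities $O(p^{-1/2})$. Thus $E_{1/2}e^{-\|S-S'\|_1/2}\lesssim p^{-d/2}$, and $\int V\lesssim r_n$.

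*Lower bound.* At $c=2/3$, the quantity $2(2c-1-\log 2c)/c$ equals $1-3b$. This is less than $a/(a+b)$ because $a+b>1/3$. Fix $c>2/3$ close enough to $2/3$ that the strict inequality persists. There are three ranges of $p$.

If $p\le p_0$, then (11) gives $R\gtrsim r_n$.

If $p\ge L/c$, then (11) and Cramér's theorem [DZ] give
$$R\gtrsim P(T_{\lceil L/c\rceil}\ge L)^2\ge n^{-2(2c-1-\log2c)/c-o(1)}\gtrsim r_n .$$

If $p_0<p<L/c$, put $z=2p/(3d)$, the mean of $S_j$ under $P_{1/2}$. Apply (6) with
$$g(x,y)=\prod_j|x_j-y_j|^{-1/2}\,1\{z-\sqrt p\le-\log|x_j-y_j|\le z+\sqrt p+1\}.$$
Then $\iint g^2\lesssim p^{d/2}$.

Let $\mathcal E$ be the event that the sides of $A(X)$ satisfy $|\log\ell_j+z|\le\sqrt p$ for all $j$. On $\mathcal E$ we have $-\log|A(X)|\le2p/3+d\sqrt p\le L$. The cell is then nonempty with conditional probability at least $1-1/e$.

Independently of this, given the cell, the inequalities $|X_j-X_j'|\ge\ell_j/2$ hold for all coordinates $j$ with probability $4^{-d}$. On $\mathcal E$ they imply $g(X,X')\ge|A(X)|^{-1/2}$. By (A) and the central limit theorem,
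$$E[1\{N(X)>0\}g(X,X')]\gtrsim E[e^{T_p/2}1_{\mathcal E}]=e^{bp}P_{1/2}(\mathcal E)\gtrsim e^{bp}.$$
Thus $R\gtrsim e^{2bp}/(np^{d/2})\gtrsim r_n$. This proves Theorem 1. ∎

The derivative of $\theta/(a+\Lambda(\theta))$ has the sign of $a+\Lambda-\theta\Lambda'$. This function decreases on $(0,2)$ and vanishes at $\theta_*$. The two cases of Theorem 1 therefore combine into
$$\rho_d=\max_{0\le\theta\le1/2}\frac{2\theta}{1+\Lambda(\theta)/a}.\tag{12}$$

## 5. Proof of Theorem 2

### The unbalanced model

At step $i$, the cell of a given point is cut with probability $1/i$, whatever the past. So the cell is that of Section 3 with an independent random depth $D$. For fixed $y>0$,
$$Ey^D=\prod_{i\le k}\Big(1+\frac{y-1}i\Big)\asymp k^{y-1}.$$
Put $\tilde a=1/(2d)$ and $\tilde\Lambda(\theta)=e^{\Lambda(\theta)}-1=\theta/(2-\theta)$. Then $Ee^{-aD}\asymp k^{-\tilde a}$, and $Ee^{\theta T_D}\asymp k^{\tilde\Lambda(\theta)}$ for $\theta<2$.

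For $0<\theta\le1/2$, (2), (B) and (C) give
$$\sup_{\mathcal H^2}R_\infty(f)\lesssim k^{-2\tilde a}+n^{-2\theta}k^{2\tilde\Lambda(\theta)}.$$
The choice $k_*=\lceil n^{\theta/(\tilde a+\tilde\Lambda(\theta))}\rceil$ gives the exponent $2\theta/(1+\tilde\Lambda(\theta)/\tilde a)$. Because $\theta\tilde\Lambda'-\tilde\Lambda=\tilde\Lambda^2$, the best $\theta$ satisfies $\tilde\Lambda(\theta)=\min\{1/3,\sqrt{\tilde a}\}$. Fix this $\theta$. Substitution gives the exponent $u_d$. Since $\tilde a<a$ and $\tilde\Lambda(\theta)>\Lambda(\theta)$, (12) shows that $u_d<\rho_d$.

For the lower bound, if $k\le k_*$ then (5) and (A) give $R\gtrsim k_*^{-2\tilde a}\asymp n^{-u_d}$.

If $k\ge k_*$, put $v=k_*^{-\tilde\Lambda'(\theta)}$. Cells shrink as $k$ grows. The Gärtner–Ellis theorem [DZ], applied to $T_D$ at time $k_*$ with speed $\log k_*$, therefore gives
$$P(|A(X)|\le v)\ge k_*^{-\tilde\Lambda(\theta)^2-o(1)} .$$
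The theorem applies because $\tilde\Lambda$ is smooth and steep on $(-\infty,2)$. Moreover,
$$nv\asymp k_*^{(\tilde a-\tilde\Lambda(\theta)^2)/\theta}=k_*^{2(\tilde a-\tilde\Lambda(\theta)^2)}\ge1,$$
since either $\theta=1/2$ or $\tilde\Lambda(\theta)^2=\tilde a$. Now (8) gives $R\ge k_*^{-2\tilde a-o(1)}$. This proves (i).

### The volume-weighted model: lower bound

For $t<2$ define
$$\psi(t)=\frac1d\Big(\frac2{4-t}+\frac{2(d-1)}{2-t}\Big).$$
Then $0<\gamma<1$ and $\psi(\gamma)=1$. We use a conserved moment, a device from fragmentation theory [KB].

For the cell $A=A(X)$ after $k$ steps, let $Z_k(t)=E[\ell_1^2|A|^{-t}]$. The next step cuts $A$ with probability $|A|$. By (A), a cut multiplies $\ell_1^2|A|^{-t}$ in mean by $\psi(t)$. Hence
$$Z_{k+1}(t)-Z_k(t)=(\psi(t)-1)Z_k(t-1).$$
It follows that $Z_k(\gamma)=1$ and $Z_k(\gamma+1)=1+ck$, with $c=\psi(\gamma+1)-1<\infty$. Hölder's inequality gives $Z_k(\gamma)^{1+\gamma}\le Z_k(0)Z_k(\gamma+1)^\gamma$. Therefore
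$$E\ell_1^2\ge(1+ck)^{-\gamma},\tag{13}$$
and (5) gives $R\gtrsim(k+1)^{-2\gamma}$.

The cell volumes evolve as the spacings of $k$ uniform points in $[0,1]$, so $E|A(X)|=2/(k+2)$. Let $k_0=(nL^{d-1})^{1/(2\gamma+1)}$. For $k\le k_0$, use the bound just proved. For $k\ge k_0$, use (8) with $v=4/k_0$ and Markov's inequality. In both cases
$$R\gtrsim(nL^{d-1})^{-2\gamma/(2\gamma+1)} .$$

Now restrict the loss to a fixed subcube $\Omega_0$. The proofs in Section 2 still give (5) for $f$ supported in $\Omega_0$. They also give (8) with its event intersected with $\{X\in\Omega_0\}$. For $v=C/k_0$ with $C$ large and $k\ge k_0$, that event has probability at least $|\Omega_0|/2$.

In (5), take $f\in\mathcal H^2$ supported in $\Omega_0$ and equal to a nonzero multiple of $x_1$ on a smaller cube. With positive probability, the first $2d$ cuts create a cell inside the smaller cube with all sides bounded below. This cell is then partitioned by a rescaled copy of the model with at most $k$ cuts. So (13) gives $E\|f-P_\Pi f\|_2^2\gtrsim(k+1)^{-\gamma}$ for $k\ge 2d$, and by monotonicity for all $k$. The same lower bound on the risk follows.

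### The volume-weighted model: upper bound

Let $\omega(x)=\prod_j(x_j(1-x_j))^{-\gamma/2}$. It is square integrable because $\gamma<1$. We show that for each $x\in(0,1)^d$ and $k\ge2$,
$$E\ell_1^2\lesssim\omega(x)k^{-\gamma}\log k,\qquad|E(\beta_1-\alpha_1)|\lesssim\omega(x)k^{-\gamma}.\tag{14}$$
By symmetry the same holds in every coordinate. Then (10), Lemma 5 and Jensen's inequality give $R_\infty(f)\lesssim k^{-2\gamma}\log^2k+k/n$, which completes (ii).

Write
$$G_k(x)=E[\alpha_1\beta_1],\qquad F_k(x)=E[\beta_1-\alpha_1],\qquad h(x)=x_1(1-x_1)\omega(x).$$

**Step 1: bounds on $G_k$.** Let $H_k=\alpha_1\beta_1\prod_j(\alpha_j\beta_j)^{-\gamma/2}$. By (B), a cut multiplies $H_k$ by $U^{1-\gamma/2}$ in direction 1 and by $U^{-\gamma/2}$ in the other directions. The mean factor is $\psi(\gamma)=1$. So $H_k/h(x)$ is a positive martingale of mean one, and it defines a probability $Q$.

Under $Q$ the cell is still cut with probability $|A|$. Given a cut and its direction $j$, the longer of $\alpha_j,\beta_j$ is selected with probability at least $1/2$. Independently, $U\le1/2$ with probability at least $1/4$. When both occur, the volume is multiplied by at most $3/4$.

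Hence for each $t>0$, the moments $m_k=E_Q|A|^t$ satisfy
$$m_{k+1}\le m_k-c_tE_Q|A|^{t+1}\le m_k-c_tm_k^{1+1/t}$$
for some $c_t\in(0,1)$. This gives $m_{k+1}^{-1/t}\ge m_k^{-1/t}+c_t/t$, so $m_k\lesssim(k+1)^{-t}$.

Since $\alpha_1\beta_1\le H_k|A|^\gamma$, the cases $t=\gamma$ and $t=\gamma+1$ give
$$G_k\lesssim(k+1)^{-\gamma}h,\qquad0\le G_k-G_{k+1}=\frac{E[|A|\alpha_1\beta_1]}{2d}\lesssim(k+1)^{-\gamma-1}h.\tag{15}$$

**Step 2: the second moment.** Regard $\alpha_1\beta_1$ as a function of the point. Its integral along the first side of $A(x)$ is $\ell_1^3/6$. Separating the case $\ell_1<1/k$, we get
$$\ell_1^2\le k^{-2}+6\int_0^1\frac{(\alpha_1\beta_1)(y,x_2,\dots,x_d)}{\max\{|y-x_1|,1/k\}}\,dy .$$
Take expectations, and use (15) and $h(y,x_2,\dots,x_d)\le\omega(x)$. This proves the first half of (14).

**Step 3: the first moment.** For a fixed partition, $x_1\mapsto\alpha_1\beta_1$ is 1-Lipschitz and has derivative $\beta_1-\alpha_1$ off the cuts. By dominated convergence, $\partial_1G_k=F_k$.

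Condition on the first cut. If $x$ falls in a child of volume $r$, that child receives $B\sim\mathrm{Bin}(k-1,r)$ further cuts, which follow a rescaled copy of the model. Put $\bar F(r,\cdot)=EF_B$ and $\bar G(r,\cdot)=EG_B$. Let $x^{j,r}$ be $x$ with $x_j$ replaced by $x_j/r$. Then
$$d\,F_k(x)=\int_{x_1}^1r\bar F(r,x^{1,r})\,dr+\sum_{j\ge2}\int_{x_j}^1\bar F(r,x^{j,r})\,dr+\text{mirror terms}.\tag{16}$$
The mirror terms come from first cuts to the left of $x_j$. They are estimated in the same way after the reflection $x_j\mapsto1-x_j$.

Jensen's inequality gives $E(B+1)^{-\gamma}\le(kr)^{-\gamma}$. Differentiating the binomial law gives $r\partial_r\bar G=E[B(G_B-G_{B-1})]$. So (15) yields
$$\bar G+|r\partial_r\bar G|\lesssim(kr)^{-\gamma}h .$$

Differentiate $r\mapsto r^3\bar G(r,x^{1,r})$, which vanishes at $r=x_1$, and integrate over $[x_1,1]$. This gives
$$x_1\int_{x_1}^1r\bar F(r,x^{1,r})\,dr=\int_{x_1}^1(3r^2\bar G+r^3\partial_r\bar G)(r,x^{1,r})\,dr-G_{k-1}(x).$$
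Since $h(x^{1,r})\le r^{\gamma/2-1}x_1\omega(x)$, the right side is $O(k^{-\gamma}x_1\omega(x))$. Thus the two terms of (16) in direction 1 are $O(k^{-\gamma}\omega(x))$.

For the other directions, direct integration gives
$$\int_{x_j}^1r^{-\gamma}\omega(x^{j,r})\,dr=\frac{2(1-x_j)}{2-\gamma}\,\omega(x).$$
The mirror integral has $x_j$ in place of $1-x_j$.

Let $C_k=\max_{0\le i\le k}\sup_x(i+1)^\gamma|F_i(x)|/\omega(x)$. It is finite because $|F_i|\le1\le\omega$. Then (16) gives, for a constant $C$,
$$\frac{(k+1)^\gamma|F_k|}{\omega}\le\Big(1+\frac1k\Big)^\gamma\Big(C+\frac{2(d-1)}{d(2-\gamma)}\,C_{k-1}\Big).$$
The fraction multiplying $C_{k-1}$ equals $\sqrt{1-1/d}<1$. Hence $(C_k)$ is bounded. This proves (14) and Theorem 2. ∎

## 6. Proof of Theorem 3

Extrapolation over lifetimes is the debiasing method of [CKU]. Changing variables to weaken boundary effects is classical in density estimation [MR] and in quadrature, and the map $\phi$ is that of [IMT]. We show that the bias expansion has a remainder that grows only polynomially near the boundary, where the transformed design density vanishes to infinite order.

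Work in the coordinates $t=\Phi^{-1}(x)$. The forests become ordinary Mondrian forests, and the regression function becomes $g=f\circ\Phi$. If $\pi$ is the density of $X$, the design density becomes
$$w(t)=\pi(\Phi(t))\prod_j\phi'(t_j).$$
Since $\Phi$ is smooth on the closed cube, $g$ and $\pi\circ\Phi$ have bounded Hölder norms of orders $s$ and $s-1$ respectively. Let $K_\lambda$ denote the operator $K$ for lifetime $\lambda$ and design density $w$.

**Stochastic terms.** By Lemma 5 and convexity, a forest differs from the average of its $M$ functions $P_\Pi g$ by $O(\lambda^d/n)$ in mean square. That average differs from $K_\lambda g$ by $O(1/(M\lambda^2))$ in mean square, by independence, (9) and the Lipschitz property of $g$. It remains to prove
$$\int\Big(\sum_ic_iK_{2^i\lambda}g-g\Big)^2w\lesssim\lambda^{-2s}.\tag{17}$$

**Local rescaling.** Fix $t\in(0,1)^d$ and put $\delta=\delta(t)=\min_j(t_j(1-t_j))^2$. For $u\in[-1,1]^d$, the point $t'=t+\delta u$ satisfies $t_j'(1-t_j')\ge\frac34t_j(1-t_j)$, so it lies in $\Omega$.

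For $i\ge1$, the $i$-th derivative of $\log\phi'$ at $t_j'$ is $O((t_j(1-t_j))^{-i-1})$, which is $O(\delta^{-i})$. So, uniformly in $t$, the following hold on $[-1,1]^d$:

- The function $\tilde w(u)=w(t+\delta u)/w(t)$ is bounded below by a positive constant and has bounded Hölder norm of order $s-1$.
- The function $\tilde g(u)=g(t+\delta u)-g(t)$ has bounded Hölder norm of order $s$.

Recall that $m=\lceil s\rceil-1$. For $0<\eta\le1$, Taylor's formula gives
$$\tilde g(\eta u)=\sum_{r=1}^mg_r(u)\eta^r+O(\eta^s),\qquad\tilde w(\eta u)=1+\sum_{r=1}^{m-1}v_r(u)\eta^r+O(\eta^{s-1}).$$
Here $g_r$ and $v_r$ are homogeneous polynomials of degree $r$ with bounded coefficients. We claim that, uniformly over boxes $B\subset[-1,1]^d$ of positive volume,
$$\frac{\int_B\tilde g(\eta u)\tilde w(\eta u)\,du}{\int_B\tilde w(\eta u)\,du}=\sum_{r=1}^ma_r(t,B)\eta^r+O(\eta^s),\tag{18}$$
with $|a_r|\lesssim1$ and $a_r(t,-B)=(-1)^ra_r(t,B)$.

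To see this, divide both integrals by $|B|$, and define the $a_r$ by formal division of the resulting Taylor polynomials in $\eta$. The denominator has constant term 1, so the $a_r$ are bounded. Replacing $B$ by $-B$ replaces $\eta$ by $-\eta$ in these polynomials, which gives the parity. The numerator minus $\sum_ra_r\eta^r$ times the denominator is $O(\eta^s)$, because each remainder of $\tilde w$ is multiplied by a factor $O(\eta)$. The denominator is bounded below, so (18) follows.

**Averaging over the cell.** In (9), put
$$Z=\max_j\max(E_j,E_j'),\qquad B=Z^{-1}\prod_j[-E_j,E_j'],\qquad\eta=\frac Z{\lambda\delta}.$$
If $\eta\le1$, the cell is $t+\delta\eta B$, and $P_\Pi g(t)-g(t)$ is the left side of (18). If $\eta>1$, then both $P_\Pi g(t)-g(t)$ and the polynomial in (18) are $O(\eta^s)$. So in all cases
$$P_\Pi g(t)-g(t)=\sum_{r=1}^ma_r(t,B)\Big(\frac Z{\lambda\delta}\Big)^r+O\Big(\Big(\frac Z{\lambda\delta}\Big)^s\Big).$$

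The law of $(Z,B)$ does not depend on $\lambda$ and is invariant under $B\mapsto-B$. All moments of $Z$ are finite. Taking expectations removes the odd terms. Since $\lfloor m/2\rfloor=\nu$, we obtain
$$K_\lambda g(t)-g(t)=\sum_{r=1}^\nu b_r(t)\lambda^{-2r}+O\big((\lambda\delta(t))^{-s}\big)$$
for all $t\in(0,1)^d$, with $b_r(t)$ independent of $\lambda$.

The weights $c_i$ cancel the sum. So the left side of (17) is $O(\lambda^{-2s}\int\delta^{-2s}w)$. This integral is finite because $\phi'$ vanishes faster than any power at 0 and 1. This proves (17) and Theorem 3. ∎
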